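# Constant Time Testers for Regular Tree Languages under the Edit Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

A property tester inspects a few places of a large input and tells, with high probability, whether the input has a given property or needs many modifications to acquire it. For ordered labelled trees, modifications are usually counted by the *tree edit distance*, which allows nodes to be inserted, deleted and relabelled.

In (Magniez, de Rougemont, ICALP 2004) it was shown that regular tree languages are testable with constantly many queries, provided that moving an entire subtree also counts as one modification. The case of the standard edit distance was left open.

We settle this problem. Every regular language of ranked or unranked trees has a tester for the standard edit distance with one-sided error, whose query complexity and running time are polynomial in $1/\epsilon$ and independent of the size, depth and degree of the input. Besides walking in the tree, the tester samples descendants and compares nodes in document order. We show that neither operation can be dropped.

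As an application, for every fixed $\epsilon$, visibly pushdown languages can be tested in one pass with $O(\log n)$ bits of memory. This improves the previous bound of $O(\log^5 n\log\log n)$ and matches the known lower bound.

## 1 Introduction

Large collections of data are often stored as ordered labelled trees, such as XML documents, and a basic task is to check them against a schema. The common schema formalisms describe *regular tree languages*, that is, the properties definable in monadic second-order logic (MSO). An exact check has to read the whole document. Property testing asks for less: a *tester* should accept valid inputs and reject those that are *far* from valid, and in return it may only look at a small sample.

The meaning of 'far' depends on a distance. The standard one for trees is the edit distance [23], the least number of node insertions, deletions and relabellings that turn one tree into another. A tree on $n$ nodes is $\epsilon$-*far* from a language if more than $\epsilon n$ such operations are needed to reach a member.

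Alon, Krivelevich, Newman and Szegedy [4] proved that regular languages of words are testable with a constant number of queries. The corresponding question for trees goes back to Chockler and Kupferman [10]. Magniez and de Rougemont [20] answered it for the edit distance *with moves*, where a subtree of any size can be relocated at unit cost, and left the standard edit distance open. Moves weaken the guarantee considerably, since they allow the large-scale arrangement of a document to be changed almost for free. Without moves, Ndione, Lemay and Niehren [21] gave a tester for the special case of DTDs. It works even for a stricter distance, but its cost grows with the depth of the input. We are not aware of an earlier tester with constant query complexity.

**Our contributions.** We prove that every regular tree language is testable under the standard edit distance, with one-sided error and with query complexity and running time polynomial in $1/\epsilon$ (Theorem 12). No assumption is made on the shape of the input, and the tester can be computed from an automaton or an MSO sentence. The degree of the polynomial depends on the language. We do not know whether this dependence is necessary.

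The answer depends on how the input is accessed. For our tester it suffices to have random access to the document, with each tag pointing to its matching tag. On trees that encode words, this is the usual access model of [4]. More abstractly, the tester walks locally, samples descendants and compares nodes in document order. If either of the last two operations is withheld, then some regular language needs $n^{\Omega(1)}$ queries (Lemma 3). We also show that *estimating* the distance to a regular tree language can require $\Omega(\sqrt n)$ queries (Lemma 4).

Our second result concerns streams. François, Magniez, de Rougemont and Serre [15] gave a one-pass tester for visibly pushdown languages with memory $O(\epsilon^{-4}\log^6 n)$. Bathie and Starikovskaya [8] reduced this to $O(\epsilon^{-3}\log^5 n\log\log n)$ and proved a lower bound of $\Omega(\max\{\epsilon^{-1},\log n\})$. We obtain $\operatorname{poly}(1/\epsilon)\cdot\log n$ (Theorem 13). This closes the gap in $n$, at the price of a higher power of $1/\epsilon$.

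**Our techniques.** Our approach shares some ingredients with that of Adler and Fahey [1], who test MSO properties of databases of bounded degree and tree-width in constant time. Such inputs fall apart into pieces of constant size, and MSO properties can be pumped, which they express through semilinear sets. Pumping changes the number of elements, but this is harmless once the distance allows elements to be inserted and deleted. The tester then only has to compare its sample with a fixed finite list.

The tree edit distance allows such insertions and deletions too. However, Adler and Fahey summarise the input by a histogram of local types, and a histogram does not record where the pieces lie (Example 2). We use a *sketch* instead. This is a forest with one node for each piece, labelled by the type of the piece, which records nesting and left-to-right order.

The proof has three steps. First, if a sketch can be completed to a member of the language, then pumping gives a completion with constantly many new nodes per piece (Lemma 8). Second, the sketches that can be completed are described by finitely many obstructions, which do not depend on $\epsilon$. An input that is far from the language therefore contains linearly many disjoint occurrences of one obstruction (Theorem 10). Third, although these occurrences may be spread over many different scales, repeated sampling of descendants assembles one from parts of several (Lemma 11).

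**Further related work.** Adler and Harwath [2] began the study of running times for testing MSO properties of bounded degree databases; see also [3]. For words, the optimal dependence on $\epsilon$ is known [7, 8], and our obstructions play the role of the blocking sequences of factors used in that line of work since [4]. With moves, the distance to a regular tree language can even be estimated [13]. If the tree is fixed and only labels may change, constantly many queries do not suffice [12]. Without pointers between matching tags, testing well-formedness alone takes polynomially many queries [14, 18, 22].

Lemma 6 is a form of the standard partition of a tree into clusters (cf. [16]). The proof of Lemma 9 follows the approach used to compute downward closures in [11, 17].

**Organisation.** Section 2 fixes notation. Section 3 describes the access model and its limits, and relates sketches to the edit distance. Section 4 contains the testers. Statements marked $(\ast)$ are proved in the appendix.

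## 2 Preliminaries

**Forests.** A *forest* over a finite alphabet $\Sigma$ is a finite sequence of rooted ordered trees with labels in $\Sigma$. We identify it with its word of *tags*: the empty word is a forest, and if $F,G$ are forests and $a\in\Sigma$, then so are $FG$ and the tree $aF\bar a$. Each node thus owns an opening and a closing tag, which we call *partners*. The number of nodes is $|F|$.

A word of tags is *balanced* if it is a correct bracket expression when labels are ignored. An interval of a forest is balanced exactly if it is closed under taking partners.

For a set $S$ of nodes, $F|S$ is the forest obtained by erasing the tags of all other nodes. We write $H\preceq F$ if $H=F|S$ for some $S$.

**Edit distance.** *Deleting* a node erases its two tags, so that its children take its place. *Inserting* is the inverse operation. The distance $\operatorname{dist}(F,G)$ is the least number of deletions, insertions and relabellings that turn $F$ into $G$. For trees, insisting that all intermediate forests are trees changes it by at most an additive constant. Clearly,
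$$F|S=G|T\quad\Longrightarrow\quad \operatorname{dist}(F,G)\le (|F|-|S|)+(|G|-|T|).\tag{1}$$
For a set $L$ of forests, let $\operatorname{dist}(F,L)=\min_{G\in L}\operatorname{dist}(F,G)$. We call $F$ $\epsilon$-*far* from $L$ if $\operatorname{dist}(F,L)>\epsilon|F|$.

**Regular languages.** A *context* is a pair $(u,v)$ of words such that $uv$ is a forest. Two forests $F,G$ are *equivalent* for $L$ if $uFv\in L\Leftrightarrow uGv\in L$ for all contexts $(u,v)$. The language $L$ is *regular* if there are finitely many equivalence classes. This agrees with the definitions by automata and by MSO [5, 6, 9], and it includes all regular languages of ranked or unranked trees.

**Proviso.** Unless another language is specified, $L$ is a fixed non-empty regular language of forests over $\Sigma$. Constants in $O$-notation may depend on $L$.

**Types.** Let $Q$ be the set of equivalence classes. Concatenation of forests makes $Q$ a monoid. A context $(u,v)$ induces a map $Q\to Q$ via $F\mapsto uFv$, called its *type*. The finite set $\Gamma$ of all types is closed under composition, and it contains the identity and all left and right multiplications. We fix a *representative* context for each type, and a number $c\ge1$ such that each representative has at most $c$ nodes. All these objects can be computed from an automaton for $L$.

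Let $R$ be a forest over the alphabet $\Gamma$. An *expansion* of $R$ is obtained by choosing, for each node with label $\tau$, a context $(u,v)$ of type $\tau$, and replacing the two tags of the node by $u$ and $v$. By induction on $R$, all expansions are forests in the same class $\operatorname{val}(R)\in Q$, where
$$\operatorname{val}(RR')=\operatorname{val}(R)\operatorname{val}(R')\quad\text{and}\quad \operatorname{val}(\tau R\bar\tau)=\tau(\operatorname{val}(R)).$$
We call $R$ *accepting* if its expansions belong to $L$.

**Property testing.** Let $\epsilon\in(0,1]$. An $\epsilon$-*tester* for $L$ is a randomised algorithm with oracle access to a forest $F$. With probability at least $2/3$, it accepts if $F\in L$ and rejects if $F$ is $\epsilon$-far from $L$. It has *one-sided error* if it always accepts members of $L$.

**Model of computation.** Running time is measured on a unit-cost random access machine, with one step per oracle query. The memory of streaming algorithms is measured in bits.

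## 3 The Model

It is convenient to give the roots of the input a common virtual parent $\circ$. By a descendant we always mean a proper descendant.

**Definition 1 (Oracle).** Initially the tester knows only $\circ$. It may ask the following queries about nodes that it knows.

1. A *local query* returns the label, parent, first child, last child, previous sibling or next sibling of a node.
2. A *descendant query* returns a uniformly random descendant of a node, if there is one.
3. An *order query* returns the relative order of the tags of two nodes.

All three take constant time if the nodes are stored in preorder, with the usual pointers and their numbers of descendants.

Our tester uses local queries only to read a tag and to step to the next or previous tag. It therefore also works if the input is an array of tags in which each entry holds the position of its partner. There, a random position between two partners gives a uniformly random descendant.

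**Example 2.** Let $L_1$ consist of the trees with a root labelled $r$ whose children are leaves spelling a word in $a^*b^*$. Let the leaves of $T_1$ spell $a^{2m}b^{2m}$, and let those of $T_1'$ spell $a^mb^ma^mb^m$. For every fixed length, the two words have almost the same histogram of factors. Yet $T_1\in L_1$, while $\operatorname{dist}(T_1',L_1)\ge m$. Indeed, $T_1'$ has $m$ disjoint pairs of a $b$-leaf followed by an $a$-leaf, and a node of each pair must be deleted or relabelled.

The next two lemmas show that the oracle has no superfluous non-local operation, and that testing cannot be strengthened to estimating the distance. Both hold for two-sided error.

**Lemma 3 $(\ast)$.** *There is a regular tree language for which every $\frac15$-tester without order queries makes $\Omega(\sqrt n)$ queries. There is also one for which every $\frac15$-tester that asks descendant queries only at $\circ$ makes $\Omega(n^{1/4})$ queries.*

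**Lemma 4 $(\ast)$.** *There is $\beta>0$ such that for every $\alpha\in(0,\beta)$ there is a regular tree language $L$ for which distinguishing $\operatorname{dist}(T,L)\le\alpha n$ from $\operatorname{dist}(T,L)>\beta n$ on $n$-node trees takes $\Omega(\sqrt n)$ queries.*

We now define the summary that replaces the histogram.

**Definition 5 (Pieces).** A non-empty set $\pi$ of nodes of a forest is a *piece* if one of the following holds.

1. The tags of $\pi$ form one interval $u$. Then $\pi$ is *flat*, its context is $u$ paired with the empty word, and its *anchor* is its first node.
2. The tags of $\pi$ form two intervals $u$ and $v$, separated by a non-empty interval called the *gap*, and some node has a tag in each of $u$ and $v$. Then $\pi$ is *nested*, its context is $(u,v)$, and its *anchor* is the innermost such node.

The *span* of a piece is the smallest interval containing its tags.

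Every single node is a piece. The gap of a nested piece is closed under partners: the partner of a tag in the gap lies between the tags of the anchor, and it lies in neither $u$ nor $v$.

It follows that two disjoint pieces either have disjoint spans, or one lies in the gap of the other. To see this, suppose that the first tag of $\pi'$ is in the span of $\pi$. Then the first interval of $\pi'$ lies in the gap of $\pi$. If $\pi'$ has a second interval, that interval contains a partner of a tag of the first, so it lies in the gap as well.

Let $\mathcal P$ be a family of disjoint pieces of a $\Sigma$-forest $F$. Its *sketch* $\operatorname{sk}(\mathcal P)$ is obtained by erasing all tags outside the pieces and then treating each piece as follows, where $\tau$ is the type of its context. If the piece is flat, its interval becomes $\tau\bar\tau$. If it is nested, its intervals become $\tau$ and $\bar\tau$.

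By the previous observation, $\operatorname{sk}(\mathcal P)$ is a $\Gamma$-forest with one node per piece. Passing to a subfamily deletes the corresponding nodes. Expanding each node by the context of its piece gives back $F|\bigcup\mathcal P$.

**Lemma 6.** *Let $F$ be a forest on $n$ nodes over any alphabet.*

1. *For every set $M$ of nodes, $F$ has a partition into at most $6|M|+1$ pieces in which each node of $M$ is a piece by itself.*
2. *For every integer $K$ with $1\le K\le n$, $F$ has a partition into at most $7n/K$ pieces with at most $K$ nodes each.*

*Proof.* Let $B$ be the binary tree on the nodes of $F$ in which the children of a node are its first child and its next sibling in $F$. The subtree of $B$ at $x$ consists of $x$, its later siblings and all their descendants. Its tags form a balanced interval $F_x$.

(Proof of 1.) Let $M^*$ be the closure of $M$ under least common ancestors in $B$, so $|M^*|\le2|M|$. Take the singletons of $M^*$ and the components of $B-M^*$. The top node of a component is the root of $B$ or a child in $B$ of a node of $M^*$. Hence there are at most $3|M^*|+1\le 6|M|+1$ parts.

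Consider a component with top node $x$. At most one node $y\in M^*$ has its $B$-parent in the component, since the least common ancestor of two such nodes would lie in the component. If there is no such $y$, the component is the flat piece $F_x$. Otherwise $F_x=uF_yv$, and the tags of the component are those of $u$ and $v$. If $v$ is empty, the component is again flat. If not, $v$ begins with the closing tag of the parent of $y$ in $F$. Its partner lies in $u$, so the component is a nested piece.

(Proof of 2.) Repeatedly choose a lowest node of $B$ whose remaining subtree has at least $K$ nodes, add it to $M$, and remove that subtree. Then $|M|\le n/K$, and all components of $B-M$ have fewer than $K$ nodes. The construction above gives at most $6n/K+1\le 7n/K$ pieces of the required size. ∎

Call a $\Gamma$-forest $H$ *feasible* if $H\preceq R$ for some accepting $R$. The following is the pumping step.

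**Lemma 7.** *If $H$ is feasible, then $H\preceq R'$ for some accepting $R'$ with $|R'|\le6|H|+1$.*

*Proof.* Let $H=R|M$ with $R$ accepting, and partition $R$ by Lemma 6(1). Fix an expansion $G\in L$ of $R$. In it, the context of each piece of $R$ expands to a context over $\Sigma$. Replace each piece of $R$ by a single node, as in the definition of a sketch, and label this node by the type of that $\Sigma$-context.

The resulting forest $R'$ has at most $6|H|+1$ nodes. It has $G$ as an expansion, so it is accepting. The nodes of $M$ keep their labels and the order of their tags, so $H\preceq R'$. ∎

In particular, feasibility is decidable. We can now bound the edit distance in terms of a sketch. This is the counterpart of the locality lemma in [1].

**Lemma 8.** *Let $\mathcal P$ be a family of disjoint pieces of $F$ that covers all but $z$ nodes. If $\operatorname{sk}(\mathcal P)$ is feasible, then*
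$$\operatorname{dist}(F,L)\le z+c\,(5|\mathcal P|+1).$$

*Proof.* By Lemma 7 there is an accepting $R'$ that consists of a copy of $\operatorname{sk}(\mathcal P)$ and at most $5|\mathcal P|+1$ further nodes. Expand the nodes of the copy by the contexts of their pieces, and the further nodes by representatives. This gives a forest $G\in L$. At most $c(5|\mathcal P|+1)$ nodes of $G$ come from representatives, and deleting them leaves $F|\bigcup\mathcal P$. Now apply (1). ∎

## 4 Main Results

We first show that members of $L$ and forests far from $L$ are told apart by configurations of constant size (Theorem 10). We then find such a configuration by sampling, which gives the tester (Theorem 12). Finally we run the tester on a stream (Theorem 13).

An *obstruction* is a $\preceq$-minimal infeasible $\Gamma$-forest. Obstructions are non-empty because $L$ is non-empty. Kruskal's theorem [19] implies that there are finitely many. The next lemma gives an explicit bound, so that they can be computed using Lemma 7.

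**Lemma 9 $(\ast)$.** *Every obstruction has at most $h:=|Q|\,(12|Q|^2|\Gamma|)^{|Q|}$ nodes.*

Let $\omega\ge1$ be an upper bound on the number of obstructions. A $K$-*occurrence* of $H$ in $F$ is a family of disjoint pieces, each with at most $K$ nodes, whose sketch is $H$. Occurrences are *disjoint* if they have no node in common.

**Theorem 10.** *Let $\epsilon\in(0,1]$, $K:=\lceil72c/\epsilon\rceil$ and $\delta:=\epsilon/(2h\omega K)$. For every forest $F$ on $n\ge K$ nodes,*

1. *if $F\in L$, then no obstruction has a $K$-occurrence in $F$, and*
2. *if $F$ is $\epsilon$-far from $L$, then some obstruction has at least $\delta n$ pairwise disjoint $K$-occurrences in $F$.*

*Proof.* (Proof of 1.) Any family of disjoint pieces extends, by adding singletons, to a partition $\mathcal P$ of $F$. Since $F$ is an expansion of $\operatorname{sk}(\mathcal P)$, this sketch is accepting. So the sketch of the original family is feasible.

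(Proof of 2.) Take the partition $\mathcal P$ from Lemma 6(2). Choose a maximal collection of pairwise disjoint subfamilies of $\mathcal P$ whose sketches are obstructions, and let $t$ be their number. They cover at most $thK$ nodes. By maximality, the remaining pieces have a feasible sketch. Lemma 8 gives
$$\epsilon n<thK+c\Big(\frac{35n}{K}+1\Big)\le thK+\frac{36cn}{K}\le thK+\frac{\epsilon n}{2}.$$
Hence $t>\epsilon n/(2hK)$, and one obstruction accounts for at least $t/\omega\ge\delta n$ of the subfamilies. ∎

To find an occurrence, we use the following procedure $\operatorname{Explore}_s(x,j)$. If $j=0$ or $x$ has no descendants, it does nothing. Otherwise it samples $s$ descendants of $x$ uniformly and independently, and calls $\operatorname{Explore}_s(y,j-1)$ for each sample $y$, with fresh randomness. We say that the procedure *finds* an occurrence if the anchors of all its pieces are sampled at some point of the recursion.

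Write $N(x)$ for the number of descendants of $x$.

**Lemma 11.** *Let $H$ be a $\Gamma$-forest on $k\ge1$ nodes, let $j\ge k$ and $\alpha>0$, and let $x$ be a node of $F$ or $\circ$. Let $\mathcal C$ be a non-empty set of at least $\alpha N(x)$ pairwise disjoint $K$-occurrences of $H$ that use only descendants of $x$. Then, with probability at least*
$$1-k\exp(-\alpha s/2^k),$$
*$\operatorname{Explore}_s(x,j)$ finds an occurrence of $H$ each of whose pieces belongs to some member of $\mathcal C$.*

*Proof.* We use induction on $k$. If $k=1$, each sample is the anchor of a member of $\mathcal C$ with probability at least $\alpha$, so the failure probability is at most $e^{-\alpha s}$. Now let $k\ge2$.

*Case 1: $H=H_1H_2$ with $H_1,H_2$ non-empty.* Each member of $\mathcal C$ consists of an occurrence of $H_1$ followed by an occurrence of $H_2$. For each member, note the position of the last tag of its first part, and let $t$ be a median of these positions. Let $\mathcal C_1$ be the set of first parts that lie entirely at positions at most $t$. Let $\mathcal C_2$ be the set of second parts that lie entirely after $t$. Both sets have at least $|\mathcal C|/2$ members.

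Apply the induction hypothesis to $H_i$ and $\mathcal C_i$, with $\alpha/2$ in place of $\alpha$. As $|H_i|\le k-1$, both applications succeed except with probability at most
$$\sum_{i=1}^2|H_i|\exp\big(-\alpha s/2^{|H_i|+1}\big)\le k\exp(-\alpha s/2^k).$$
The two occurrences found lie on opposite sides of $t$, so together they form an occurrence of $H$.

*Case 2: $H=\tau H'\bar\tau$.* The $i$th member of $\mathcal C$ consists of a nested piece $\pi_i$ of type $\tau$, with anchor $y_i$, and an occurrence $O_i$ of $H'$ in the gap of $\pi_i$. Let $\mathcal C_i$ be the set of all $O_\ell$ that lie in this gap. It contains $O_i$, and its members use only descendants of $y_i$. Call $i$ *good* if $|\mathcal C_i|\ge\frac\alpha2N(y_i)$, and *bad* otherwise.

Let $I$ be the set of bad $i$ such that $\pi_i$ does not lie in the gap of another piece $\pi_\ell$ with $\ell$ bad. The pieces indexed by $I$ have disjoint spans, so $\sum_{i\in I}N(y_i)\le N(x)$. For every bad $\ell$ there is $i\in I$ with $O_\ell\in\mathcal C_i$. The number of bad indices is therefore at most
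$$\sum_{i\in I}|\mathcal C_i|\le\frac\alpha2\sum_{i\in I}N(y_i)\le\frac\alpha2N(x).$$

So at least $\frac\alpha2N(x)$ indices are good, and their anchors are distinct. Except with probability $e^{-\alpha s/2}$, one of the $s$ samples drawn at $x$ is $y_i$ for a good $i$. Take the first such sample and apply the induction hypothesis to its recursive call, with $H'$, $\mathcal C_i$ and $\alpha/2$. This call fails with probability at most $(k-1)\exp(-\alpha s/2^k)$. If it succeeds, it finds an occurrence of $H'$ in the gap of $\pi_i$, and adding $\pi_i$ gives an occurrence of $H$. The two failure probabilities add up to at most $k\exp(-\alpha s/2^k)$. ∎

The tester does not know the partition used in Theorem 10. It will simply try every small piece anchored at a sampled node. The *windows* of a node $y$ consist of its two tags and the $2K$ tags on either side of each. They contain every piece with anchor $y$ and at most $K$ nodes.

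These pieces are easy to recognise. Let $a,\bar a$ be the tags of $y$. The flat pieces with anchor $y$ are the balanced intervals that begin with this opening tag. The nested ones are the pairs of intervals
$$u=u_1au_2,\qquad v=v_1\bar av_2,\qquad\text{with } u_2,\ v_1 \text{ and } u_1v_2 \text{ balanced},\tag{2}$$
that are separated by a non-empty gap. Indeed, (2) says exactly that the tags of $u$ and $v$ together are closed under partners and that $y$ is the innermost node with a tag in each.

**Theorem 12.** *For every regular language $L$ of trees or forests and every $\epsilon\in(0,1]$, there is an $\epsilon$-tester for $L$ under the edit distance with one-sided error. It makes $O(\epsilon^{-2h-1})$ queries and runs in time polynomial in $1/\epsilon$, independently of the input. It can be computed from $\epsilon$ and an automaton or MSO sentence for $L$.*

*Proof.* The empty language is trivial, so assume $L\neq\emptyset$. Take $K$ and $\delta$ from Theorem 10 and put $s:=\lceil2^h\ln(3h)/\delta\rceil$. Then $K=O(\epsilon^{-1})$ and $s=O(\epsilon^{-2})$. On input $F$ the tester does the following.

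1. Read the first $2K$ tags. If $|F|<K$, decide exactly whether $F\in L$ and stop.
2. Run $\operatorname{Explore}_s(\circ,h)$ and read the windows of all sampled nodes. Sort the tags of the sampled nodes using order queries.
3. List all pieces with at most $K$ nodes whose anchor was sampled. Reject if some of them form an occurrence of an obstruction, and accept otherwise.

If $F\in L$, the tester accepts by Theorem 10(1). Suppose that $F$ is $\epsilon$-far from $L$ and $|F|\ge K$. By Theorem 10(2) and Lemma 11, Step 2 finds an occurrence of an obstruction with probability at least $1-h\exp(-\delta s/2^h)\ge2/3$. In that case the tester rejects.

There are $O(s^h)$ samples. Reading their windows takes $O(s^hK)$ queries and sorting takes $O(s^h\log s)$, which gives the stated bound.

Step 3 needs no further information about $F$. Overlaps between intervals are visible from the names of the nodes read, and the order of disjoint intervals is the order of the anchor tags they contain. By (2), the list has $O(s^hK^4)$ entries and can be produced in polynomial time. For each set of at most $h$ entries, we check disjointness, compute the sketch and look it up among the obstructions. Since $h$ is a constant, this takes time polynomial in $1/\epsilon$. ∎

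We turn to streams. A *visibly pushdown automaton* [6] reads words over an alphabet that is divided into *calls*, on which it pushes a symbol, *returns*, on which it pops one, and *internal letters*, on which it does not use the stack. As in [15], accepted words are *well matched*: their calls and returns form a correct bracket expression.

**Theorem 13.** *For every visibly pushdown language $V$ there is a constant $d$ such that, for every $\epsilon\in(0,1]$, a one-pass randomised algorithm with $O(\epsilon^{-d}\log n)$ bits of memory does the following on words of length $n$. It always accepts members of $V$, and with probability at least $2/3$ it rejects words at edit distance more than $\epsilon n$ from $V$. It need not know $n$ in advance.*

*Proof.* We may assume that $V\neq\emptyset$. Let $\Sigma$ consist of the internal letters and all pairs of a call and a return. Define a map $\varphi$ from $\Sigma$-forests to well-matched words, tag by tag. The two tags of a pair become its call and its return. The opening tag of an internal letter becomes that letter, and its closing tag is erased.

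The language $L:=\varphi^{-1}(V)$ is regular, because the class of $F$ is determined by the pairs of states between which the automaton can read $\varphi(F)$.

A depth counter lets us reject all inputs that are not well matched. Any other input $w$ equals $\varphi(F)$ for a unique forest $F$ in which internal letters label only leaves, and $|F|\le n$. One edit operation on a forest changes its image by at most two edit operations on words. So if $w$ is at distance more than $\epsilon n$ from $V$, then $F$ is $\epsilon/2$-far from $L$. It remains to simulate the $\epsilon/2$-tester for $L$ on $F$ in one pass.

Step 1 needs $O(K)$ bits. For Step 2 we keep the current position, the current depth and the last $2K$ tags, and we nest reservoir sampling [24]. A process for $\operatorname{Explore}_s(x,j)$ with $j\geq1$ has $s$ slots and counts the descendants of $x$ that have opened so far. When the $i$th descendant $y$ opens, each slot independently, with probability $1/i$, discards its content and takes $y$. The slot then starts a fresh process for $\operatorname{Explore}_s(y,j-1)$. It stores the depth of $y$, by which it recognises the closing tag of $y$. It also records the positions of both tags of $y$ and the windows around them.

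When $x$ closes, the slots hold independent uniform descendants of $x$. The subprocess of each slot has run on the whole subtree of its node, with randomness independent of these choices. By induction on $j$, the stored samples are distributed as in $\operatorname{Explore}_s(x,j)$. There are $O(s^h)$ slots at any time, with $O(K+\log n)$ bits each.

In the windows we store the input letters, since the label of a node is a pair that is only known when both its tags have been seen. This is enough for Step 3. Condition (2) does not involve labels, and a piece contains both tags of each of its nodes. Order and overlaps are given by the stored positions. ∎

## A Proofs of Section 3

*Proof of Lemma 3.* Take $L_1$, $T_1$ and $T_1'$ from Example 2. Here $n=4m+1$, so $T_1'$ is $\frac15$-far from $L_1$ for $m>1$. Divide the leaves into four consecutive blocks of length $m$. Exchanging the two middle blocks gives a label-preserving bijection between $T_1$ and $T_1'$. Give corresponding nodes the same name, and run a tester with $q<m$ queries on both trees, with the same random choices and corresponding samples.

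Without order queries, the two runs agree until a local query crosses a boundary between blocks. This requires a sample within $q$ steps of a boundary, which has probability $O(q^2/m)$. The acceptance probabilities must differ by at least $1/3$, so $q=\Omega(\sqrt n)$.

For the second statement, let $L_2$ consist of the trees in which no node labelled $b$ has a descendant labelled $a$. Attach $m$ paths of $4m$ nodes each to a root labelled $r$. In $T_2$ every path spells $a^{2m}b^{2m}$ from the top, and in $T_2'$ every path spells $a^mb^ma^mb^m$. Then $n=4m^2+1$ and $T_2\in L_2$. The tree $T_2'$ has $m^2$ disjoint violating pairs, so it is $\frac15$-far from $L_2$ for $m>1$.

Couple the runs by exchanging the middle blocks of every path. Samples at $\circ$ correspond under this bijection. An answer can differ only if a local query crosses a block boundary, or an order query involves both middle blocks of one path. This requires a sample within $q$ steps of a boundary, or two samples on the same path. The probability is again $O(q^2/m)$, so $q=\Omega(n^{1/4})$. ∎

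*Proof of Lemma 4.* We adapt the lower bound for products of two palindromes from [4]. Let $\Sigma=\{0,1,\#\}$ and fix an integer $k\ge1/\alpha$. The empty forest is a *nest*. If $Z$ is a nest and $x$ is a sequence of $k$ leaves with labels in $\{0,1\}$, then $\#\,xZx^R\,\overline{\#}$ is a nest, where $x^R$ is the reversed sequence. The trees $\#\,ZZ'\,\overline{\#}$ with $Z,Z'$ nests form a regular language $L$.

For a binary word $w$ of length $N=2km$, let $T_w$ have a root labelled $\#$ whose children are leaves spelling $w$. Thus $n=N+1$. The shape of $T_w$ is fixed, so a query reveals at most one letter of $w$. Consider two distributions.

In the first, choose $\ell$ uniformly from $\{0,k,\dots,mk\}$ and let $w=uu^Rvv^R$, where $u$ and $v$ are uniform words of lengths $\ell$ and $mk-\ell$. Inserting $m\le\alpha n$ nodes labelled $\#$ turns $T_w$ into a member of $L$.

In the second, $w$ is uniform. Listing the labels $0$ and $1$ in preorder maps members of $L$ to products of two even palindromes, and it maps an edit operation to at most one edit operation on words. There are $O(N^2)\,2^{(N+\beta n)/2}$ such products of length at most $N+\beta n$. Each is within $\beta n$ operations of at most $2^{O(\beta\log(1/\beta))N}$ words. So for a sufficiently small absolute constant $\beta$, we have $\operatorname{dist}(T_w,L)>\beta n$ with probability $1-o(1)$.

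Fix a deterministic algorithm that reads $q$ letters. Under the first distribution, the letters it reads are independent and uniform until it reads two positions that mirror each other. A pair of positions is mirrored for at most two values of $\ell$. Running the algorithm on a uniform word, with $\ell$ drawn independently, shows that the two distributions of transcripts have total variation distance at most $q^2/(m+1)$. By averaging over its random choices, a randomised algorithm also needs $q=\Omega(\sqrt n)$. ∎

## B Proofs of Section 4

*Proof of Lemma 9.* Let $Y$ be a set of $\Gamma$-forests that is downward closed under $\preceq$. A *witness* for $H\notin Y$ is a set $M$ of nodes with $H|M\notin Y$. Let $w(Y)$ be the least number such that every forest outside $Y$ has a witness of at most this size. In particular $w(\emptyset)=0$.

For non-empty downward closed sets $Y,Z$ and $\tau\in\Gamma$, the sets $Y\cup Z$, $YZ$ and $Y\cup\tau Y\bar\tau$ are downward closed, and
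$$w(Y\cup Z)\le w(Y)+w(Z),\qquad w(YZ)\le w(Y)+w(Z)+1,\qquad w(Y\cup\tau Y\bar\tau)\le w(Y)+2.\tag{3}$$

For the first inequality, take the union of two witnesses.

For the second, let $H=T_1\cdots T_k\notin YZ$, where the $T_i$ are trees, and let $i$ be least with $T_1\cdots T_i\notin Y$. Then $T_i\cdots T_k\notin Z$. Keep witnesses for these two facts and the root of $T_i$. The kept nodes of $T_i$ form one tree. So in any factorisation of the result into two forests, the left factor contains the first witness or the right factor contains the second.

For the third, if $H=\tau H_0\bar\tau$, keep the root and a witness for $H_0\notin Y$. Otherwise keep a witness for $H\notin Y$ and the roots of the first and last trees.

For $q\in Q$, let $D_q$ be the set of all $H$ such that $H\preceq R$ for some $R$ with $\operatorname{val}(R)=q$. It is non-empty and downward closed. Write $p\le q$ if $q=\tau(p)$ for some $\tau\in\Gamma$. This is a preorder in which $p,p'\le pp'$, and $p\le q$ implies $D_p\subseteq D_q$. Write $\sim$ for its equivalence and $<$ for its strict part.

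Fix $q$, and suppose that $w(D_p)\le W$ for all $p<q$, where $W\ge1$. Call $q$ *branching* if $pp'\sim q$ for some $p,p'\sim q$. Define the following sets.

- $S$ is the set of types $\tau$ with $\tau(p)\sim q$ for some $p\sim q$.
- $A$ is the union of the $D_p$ with $p<q$ and $pp'\sim q$ for some $p'\sim q$. The set $B$ is defined likewise, with $p'p$ in place of $pp'$.
- $E$ consists of the empty forest and the members of the following sets: $D_p$ for $p<q$; $D_pD_{p'}$ for $p,p'<q$ with $pp'\sim q$; and $D_p\cup\tau D_p\bar\tau$ for $p<q$ with $\tau(p)\sim q$.

By these definitions, $D_q$ contains $E$, $AD_q$, $D_qB$, and $\tau D_q\bar\tau$ for every $\tau\in S$. If $q$ is branching, it also contains $D_qD_q$.

**Claim 14.** *Every $H\in D_q$ satisfies at least one of the following.*

*(i) $H\in E$.*

*(ii) $H$ is a tree whose root label is in $S$.*

*(iii) $H$ has at least two trees, and moreover $q$ is branching, or the first tree is in $A$, or the last tree is in $B$.*

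*Proof.* Assume that $H$ is non-empty, and take a smallest $R$ with $H\preceq R$ and $\operatorname{val}(R)\sim q$.

Suppose that $R=\tau R_0\bar\tau$. If $\operatorname{val}(R_0)<q$, then (i) holds. Otherwise $\tau\in S$, and by minimality the copy of $H$ uses the root of $R$. So (ii) holds.

Otherwise $R=R_1R_2$ with both factors non-empty, of values $p_1,p_2$. Write $H=H_1H_2$ with $H_i\preceq R_i$. If $H_1$ is empty, minimality gives $p_2<q$, so (i) holds. The case of empty $H_2$ is symmetric. If $p_1,p_2<q$, then (i) holds again. In the remaining case $H$ has at least two trees and some $p_i\sim q$. If both are, then $q$ is branching. If only one is, then $H_1\in A$ or $H_2\in B$. This gives (iii). ◁

Now let $H$ be a minimal forest outside $D_q$. By the inclusions stated before the claim, it satisfies none of (i)–(iii). Keep a witness for $H\notin E$ and the roots of the first and last trees. If $H$ has at least two trees, also keep witnesses that its first tree is not in $A$ and that its last tree is not in $B$.

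The resulting forest still satisfies none of (i)–(iii). By the claim it lies outside $D_q$, so by minimality it equals $H$. With $m=|Q|$ and $g=|\Gamma|$, the inequalities (3) give
$$
\begin{aligned}
w(D_q)&\le w(E)+w(A)+w(B)+2\\
&\le 3+3mW+m^2(2W+1)+mg(W+2)\\
&\le 12m^2gW.
\end{aligned}
$$

A strict chain in $Q$ has at most $m$ elements, so induction yields $w(D_q)\le(12m^2g)^m$ for all $q$. The feasible forests are the union of the $D_q$ over the classes $q\subseteq L$. By (3), every infeasible forest has a witness with at most $m(12m^2g)^m=h$ nodes. In particular, every obstruction has at most $h$ nodes. ∎
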